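\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{formula}{Formula}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newcommand{\rmk}{\medskip\noindent\textit{Remark. }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\len}{\mathrm{length}\,}

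\begin{document}

\title{The range of the Brauer-Kuroda formula for higher class numbers in Galois extensions of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract -} {\small Let $G$ be a finite group and let $p$ be an odd prime. Given a Brauer relation in $G$ and a $G$-extension $L/k$ of number fields, the higher Brauer-Kuroda formula equates a quotient of orders of motivic cohomology groups with a regulator term. We determine the possible $p$-adic valuations of this quotient: they are exactly the multiples of an explicit integer. We also give asymptotically optimal upper and lower bounds, linear in the degree of $k$. The main step is a theorem on higher units. Under a mild condition on $L(\mu_p)/L$, a cyclic base change of degree $p$ can add to $K_{2m-1}(\mathcal{O}_L)\otimes\Z_p$ any prescribed $\Z_p[\zeta_p][G]$-lattice with the right character, and nothing else.

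\medskip\noindent 2020 Mathematics Subject Classification: Primary 19F27, Secondary 11R33, 11R34.}

\section{General setting and statement of the results}\label{intro}

Fix an integer $m\geq2$. Let $E$ be a number field and let $S$ be a finite set of places containing the archimedean ones. We write $H_E=H^1(\mathcal{O}_E,\Z(m))$ for the group of higher units, $w_E$ for the order of its torsion subgroup, and $h_E^S=|H^2(\mathcal{O}_E^S,\Z(m))|$ for the higher $S$-class number. Put
$$X_E=\Big(\bigoplus_{E\hookrightarrow\mathbb{C}}(2\pi\sqrt{-1})^{m-1}\Z\Big)^+,$$
where $+$ denotes invariants under complex conjugation. By Borel's theorem, the Beilinson regulator identifies $H_E\otimes\mathbb{R}$ with $X_E\otimes\mathbb{R}$. Let $R_E$ be the covolume of $H_E$ with respect to $X_E$. The Lichtenbaum conjecture predicts that the leading coefficient of $\zeta_E^S$ at $1-m$ is $\pm h_E^SR_E/w_E$.

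Let $G$ be a finite group and let $\Theta=\sum_Hn_HH$ be a Brauer relation, so that the virtual representation $\sum n_H\Q[G/H]$ is zero. If $L/k$ is a $G$-extension and $S$ is $G$-stable, then $\prod_H(\zeta^S_{L^H})^{n_H}=1$. This suggests the following identity, which holds unconditionally.

\begin{formula}\label{bk}
For all $G$, $\Theta$, $L/k$ and $S$ as above,
$$h_\Theta(L/k):=\prod_H(h^S_{L^H})^{n_H}=\prod_H\Big(\frac{w_{L^H}}{R_{L^H}}\Big)^{n_H}.$$
\end{formula}

Caputo \cite{Ca} proved this for the dihedral group of order $2p$, and expressed both sides as a power of $p$ times an index of higher units. For general $G$ the formula follows, at least up to a power of $2$, from work of Burns \cite{Bu}, see \cite[\S2.2]{BdS}. Bartel and de Smit \cite{BdS} deduced index formulas for further groups. We include a short proof which is valid at $2$ as well, but the formula is only our starting point.

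Our aim is to find out which values its two sides take. For ordinary class numbers this question goes back to Brauer, see the introduction of \cite{CN}. For dihedral groups of twice odd order, bounds are given in \cite{CN} and, for general modules including higher $K$-groups, in \cite{Ca2}. We treat all groups and all relations.

Fix an \emph{odd} prime $p$. The answer involves two invariants from representation theory. For the first one, write $\sum n_H[\F_p[G/H]]=\sum_Ym_Y[Y]$ in the free abelian group on the indecomposable $\F_p[G]$-modules $Y$, and set
$$d=\gcd_Y\,(m_Yf_Y),\qquad f_Y=\dim_{\F_p}\big(\End_G(Y)/\mathrm{rad}\big).$$
Thus $d=0$ exactly when $\Theta$ is also a relation between permutation modules over $\F_p$.

For the second one, let $V$ be a $\Q_p[G]$-module spanned by a projective $\Z_p[G]$-lattice $\Pi$. The example we need is $V_L=X_L\otimes\Q_p$, which is $\Q_p[G]^{[k:\Q]/2}$ when $k$ is totally imaginary. Given a $\Z_p[G]$-lattice $N$ spanning $V^n$, embed it in $\Pi^n$ and put
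$$\nu(N)=-\sum_Hn_H\,v_p\big(((\Pi^n)^H:N^H)\big).$$
This is $-\frac12v_p(\mathcal{C}_\Theta(N))$, where $\mathcal{C}_\Theta$ is the regulator constant of \cite{DD}. Let $c^-(V)$ and $c^+(V)$ be the infimum and the supremum of $\nu(N)/n$ over all $n\geq1$ and all such $N$. They are finite (see Section \ref{secformula}), and $c^\pm(V^n)=nc^\pm(V)$.

We shall use the condition
\begin{equation}\tag{H}\label{H}
[L(\mu_p):L]\ \textrm{ does not divide }\ 2m-1.
\end{equation}
It holds for every $m$ if $p$ is unramified in $L$ or if $L$ has a real place.

\begin{teo}\label{range}
Let $G$ be a finite group, $\Theta$ a Brauer relation and $p$ an odd prime.
\begin{enumerate}
\item[(i)] As $L/k$ runs over all $G$-extensions of number fields, the set of values of $v_p(h_\Theta(L/k))$ is exactly $d\Z$.
\item[(ii)] There is a constant $C$, depending only on $G$ and $\Theta$, such that every $G$-extension satisfies
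$$c^-(V_L)-C\leq v_p(h_\Theta(L/k))\leq c^+(V_L)+C.$$
\item[(iii)] Let $L/k$ be a $G$-extension satisfying \eqref{H} and put $c^\pm=c^\pm(V_L)$. Let $\mathcal{V}_s$ be the set of values of $v_p(h_\Theta(Lk'/k'))$, where $k'/k$ is linearly disjoint from $L$ and is a tower of $s$ cyclic extensions of degree $p$ (so that $V_{Lk'}\cong V_L^{p^s}$). Then $p^{-s}\mathcal{V}_s$ tends to the interval $[c^-,c^+]$ in the Hausdorff metric. If $k$ is not totally real, then for every $\varepsilon>0$ and all large $s$,
$$\mathcal{V}_s\supseteq d\Z\cap\big[(c^-+\varepsilon)p^s,\,(c^+-\varepsilon)p^s\big].$$
\end{enumerate}
\end{teo}

Part (ii) is a formal consequence of Formula \ref{bk}. The substance lies in the existence statements, which show that neither the divisibility by $d$ nor the constants $c^\pm$ can be improved. They come from the next theorem. Put
$$U_E=H_E\otimes\Z_p\cong K_{2m-1}(\mathcal{O}_E)\otimes\Z_p,\qquad \oo=\Z_p[\zeta],\qquad\Lambda=\oo[G],$$
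where $\zeta$ is a primitive $p$-th root of unity.

\begin{teo}\label{lattice}
Let $L/k$ be a $G$-extension satisfying \eqref{H}, and let $N$ be any $\Lambda$-lattice spanning $\oo\otimes_{\Z_p}V_L$. There are infinitely many cyclic extensions $k'/k$ of degree $p$, linearly disjoint from $L$, such that
$$U_{Lk'}\cong U_L\oplus N\quad\textrm{as $\Z_p[G]$-modules.}$$
\end{teo}

The closest earlier result is due to Kataoka and Ozaki \cite{KO}. They realize lattices over a $p$-group as groups of ordinary units, up to free summands. In Theorem \ref{lattice} the group is arbitrary, the degree of $k'/k$ is $p$, and no free summand is added. The last point is needed for Theorem \ref{range}(iii), since a free summand raises the degree and leaves $\nu$ unchanged.

Our results have some limits. Over a fixed base field not every lattice occurs (Proposition \ref{fixed}), so some base change is unavoidable. We do not prove the two theorems for $p=2$, nor do we prescribe the valuations at several primes at once.

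To prove Theorem \ref{lattice}, we present the new part of $U_{Lk'}$ as the kernel of a matrix over $\Lambda$ and correct this matrix one digit at a time by twisting. Two ideas are taken from Smith's work on Selmer groups \cite{Sm} (see also \cite{KP}): the $j$-th digit has controllable $j$-th differences on a cube of twists, and such differences force equidistribution. We use none of his theorems, since we must keep track of the action of $G$. Auxiliary primes are chosen in pairs, a device used in \cite{KLR} and in the proof of Shafarevich's theorem \cite[Chapter IX]{NSW}.

Section \ref{secformula} proves Formula \ref{bk}, Sections \ref{secprimes} to \ref{seclattice} prove Theorem \ref{lattice}, and Section \ref{secvalues} deduces Theorem \ref{range}.

\medskip\emph{Notation and standard results}
\begin{itemize}
\item $\Gamma_E$ is the absolute Galois group of $E$, and $\Gamma=\Gamma_k$. We write $\Gamma_v$ for a decomposition group at $v$, $\Gamma(\Sigma)$ for the largest quotient unramified outside $\Sigma$, and $\kappa$ for the $p$-adic cyclotomic character. At a prime $v\nmid p$, $\varphi$ denotes a Frobenius lift and $\tau$ an element of inertia generating its maximal pro-$p$ quotient.
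\item For every prime $\ell$ and $j=1,2$ we have $H^j(\mathcal{O}_E^S,\Z(m))\otimes\Z_\ell\cong H^j_{\acute{e}t}(\mathcal{O}_E^S[\frac1\ell],\Z_\ell(m))$. For $j=1$ this group is $H^1(E,\Z_\ell(m))$ and has cyclic torsion. In particular $H_{L^H}=H_L^H$. By the localization sequence, adding a prime $w$ to $S$ multiplies $h_E^S$ by $(\mathrm{N}w)^{m-1}-1$. See \cite{Ko} and \cite{Ca}.
\item Let $\MM$ be a finite $\Gamma$-module with Cartier dual $\MM^D$, and let $\mathcal{F}\subseteq\mathcal{F}'$ be systems of local conditions, unramified at almost all places. Poitou-Tate duality gives an exact sequence
\begin{equation}\label{PT}
\Sel_{\mathcal{F}'}\to\bigoplus_v\mathcal{F}'_v/\mathcal{F}_v\to(\Sel_{\mathcal{F}^\perp})^\vee\to(\Sel_{\mathcal{F}'^\perp})^\vee\to0
\end{equation}
and the Greenberg-Wiles formula \cite[8.7.9]{NSW}
\begin{equation}\label{GW}
\frac{|\Sel_{\mathcal{F}}|}{|\Sel_{\mathcal{F}^\perp}|}=\frac{|H^0(k,\MM)|}{|H^0(k,\MM^D)|}\prod_v\frac{|\mathcal{F}_v|}{|H^0(k_v,\MM)|}.
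\end{equation}
\item We put $\varpi=\zeta-1$, $\oo_n=\oo/\varpi^n$ and $\Lambda_n=\Lambda/\varpi^n$. Note that $\varpi^2$ divides $p$ and that $\Lambda_1=\F_p[G]$ is self-injective. For a $\Lambda$-lattice $N$ we write $N^*=\Hom_\oo(N,\oo)$. By Maranda's theorem \cite[30.14]{CR}, two $\Lambda$-lattices are isomorphic if they are so modulo $\varpi^n$, for one $n$ which is large in terms of $|G|$.
\end{itemize}

\section{The formula for an arbitrary relation}\label{secformula}

In this section we prove Formula \ref{bk}. The argument is modelled on Tate's proof of the isogeny invariance of the Birch and Swinnerton-Dyer conjecture. Compare \cite{dS} and \cite{Bu}.

Let $P_1=\bigoplus_{n_H>0}\Z[G/H]^{n_H}$ and $P_2=\bigoplus_{n_H<0}\Z[G/H]^{-n_H}$, and fix an injection $\phi:P_2\to P_1$ with finite cokernel. For a finitely generated module $N$ over $\Z[G]$ or $\Z_p[G]$, let $q(N)$ be the order of the cokernel of
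$$\phi^*:\Hom_G(P_1,N)\to\Hom_G(P_2,N)$$
divided by the order of its kernel.

\begin{prop}\label{index}
We have $h_\Theta(L/k)=q(X_L)/q(H_L)$.
\end{prop}
\begin{proof}
Adding to $S$ the primes above $v$ multiplies $h^S_{L^H}$ by the absolute value of $\det(1-(\mathrm{N}v)^{m-1}\mathrm{Frob}_v)$ on the inertia invariants of $\Q[G/H]$. Hence $h_\Theta$ is independent of $S$. We compare $\ell$-parts for a prime $\ell$, assuming that $S$ contains the primes above $\ell$ and the ramified primes.

Let $T_j=\Hom(P_j,\Z_\ell(m))$ and $\Phi=T_2/T_1$, and let cohomology be that of $\Gamma(S)$. Then $H^0(T_j)=0$ and $H^1(T_j)=\Hom_G(P_j,H_L\otimes\Z_\ell)$. By Shapiro's lemma, $|H^2(T_1)|/|H^2(T_2)|$ is the $\ell$-part of $h_\Theta$. The long exact sequence therefore shows that the $\ell$-part of $h_\Theta\,q(H_L)$ is
$$\frac{|H^1(\Phi)|}{|H^0(\Phi)||H^2(\Phi)|}\cdot\big|\ker(H^3(T_1)\to H^3(T_2))\big|.$$
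The first factor is $\prod_{v\mid\infty}|\Phi|^{[k_v:\mathbb{R}]}/|\Phi^{\Gamma_v}|$ by Tate's formula \cite[8.7.4]{NSW}. The second is $\prod_{v\mid\infty}|\ker(H^1(\Gamma_v,T_1)\to H^1(\Gamma_v,T_2))|$ by \cite[8.6.10]{NSW} and periodicity. So $v$ contributes $|\Phi|^{[k_v:\mathbb{R}]}/(T_2^{\Gamma_v}:T_1^{\Gamma_v})$ in total.

For complex $v$ this is $|\Phi|$. For real $v$, the permutation modules $P_1$ and $P_2$ are isomorphic over the cyclic group $\Gamma_v$. Hence $T_j^+\oplus T_j^-$ has the same index in $T_j$ for $j=1,2$, and the contribution is $(T_2^-:T_1^-)$. The product of these numbers is the $\ell$-part of $q(X_L)$, because $\Hom_G(P_j,X_L)=\bigoplus_{v\mid\infty}\Hom(P_j,\Z(m-1))^{\Gamma_v}$.
\end{proof}

Let $q'$ be the order of the cokernel of $\phi^*$ for $H_L$, after dividing source and target by their torsion. Then $q'=q(H_L)\prod w_{L^H}^{n_H}$. Since the regulator map commutes with $\phi^*$, comparing covolumes gives $\prod R_{L^H}^{n_H}=q'/q(X_L)$. Formula \ref{bk} now follows from Proposition \ref{index}.

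The same comparison for two lattices $N\subseteq\Pi^n$ gives
\begin{equation}\label{nu}
\nu(N)=v_p\big(q(\Pi^n)/q(N)\big).
\end{equation}
Thus $\nu$ does not depend on the embedding, is additive, and vanishes on projective lattices, which are determined by their characters. The cokernel of $\phi^*$ is killed by the exponent of $\mathrm{coker}\,\phi$. Hence $|\nu(N)|$ is at most a constant times $\rk N$, and $c^\pm(V)$ are finite.

\section{Choosing auxiliary primes}\label{secprimes}

From here to the end of Section \ref{seclattice}, $L/k$ is fixed and satisfies \eqref{H}. Let $\delta=[L(\mu_p):L]$. Set $i=m$ if $m\not\equiv1\pmod\delta$, and $i=1-m$ otherwise. By \eqref{H},
\begin{equation}\label{disjoint}
\{0,i\}\ \textrm{ and }\ \{1,1-i\}\ \textrm{ are disjoint modulo }\delta.
\end{equation}

Call a finite $\Gamma$-module \emph{admissible} if its composition factors over $\Gamma_L$ are all $\F_p$ or $\F_p(i)$. Call a finite Galois extension $K/k$ containing $L(\mu_p)$ \emph{admissible} if $\Gal(K/L(\mu_p))$ is filtered by normal subgroups of $\Gal(K/L)$ with quotients $\F_p$ or $\F_p(i)$. The fields $L(\mu_{p^n})$ are admissible. An admissible field remains so when we adjoin the field cut out by a cocycle with values in an admissible module which it splits. This applies in particular to the field $k_\chi$ of a character $\chi:\Gamma\to\F_p$.

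\begin{lemma}\label{inj}
Let $K$ be an admissible field which splits an admissible $\F_p[\Gamma]$-module $\MM$. Then the restriction $H^1(k,\MM^D)\to\Hom(\Gamma_K,\MM^D)$ is injective.
\end{lemma}
\begin{proof}
By \eqref{disjoint}, the group $\Gal(K/L)$ has no cohomology in degrees $0$ and $1$ with coefficients in $\F_p(1)$ or $\F_p(1-i)$. The same then holds with coefficients in $\MM^D$, so $H^1(\Gal(K/k),\MM^D)=0$.
\end{proof}

The next two lemmas use the following data. The field $K$ is admissible. The ring $\EE$ is a quotient of $\F_p[\Gal(K/k)]$, is admissible as a left module, and has an augmentation $\aug:\EE\to\F_p$. The finite set $\Sigma$ contains the places above $p\infty$ and those ramified in $K$. For each $v\in\Sigma$ we are given a cocycle $\eta_v:\Gamma_v\to\EE$. Finally $g,g'\in\Gal(K/L(\mu_p))$ have image $1$ in $\EE$.

\begin{lemma}\label{one}
For infinitely many primes $\ell\notin\Sigma$ there are $\varphi,\tau\in\Gamma_\ell$ with $\varphi|_K=g$, and a cocycle $\omega:\Gamma(\Sigma\cup\{\ell\})\to\EE$ with $\omega(\tau)=1$, whose class at each $v\in\Sigma$ is that of $\eta_v$.
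\end{lemma}
\begin{proof}
Let $Y=H^1(\Gamma(\Sigma),\EE^D)$ and identify $\mu_p$ with $\F_p$. For $y\in Y$, the subgroup $y(\Gamma_K)$ is $\Gamma$-stable, and $1$ generates $\EE$. By Lemma \ref{inj}, the homomorphism $\langle1,y(\cdot)\rangle$ on $\Gamma_K$ is therefore nonzero when $y\neq0$. So every linear form on $Y$ is $y\mapsto\langle1,y(\tilde g)\rangle$ for some lift $\tilde g\in\Gamma$ of $g$. By Chebotarev's theorem there are infinitely many $\ell$ with $\varphi|_K=g$ and
$$\langle1,y(\varphi)\rangle=-\sum_{v\in\Sigma}\mathrm{inv}_v(\eta_v\cup y)\qquad(y\in Y).$$
For a suitable $\tau$, the left-hand side is the local pairing at $\ell$ of $y$ with a class sending $\tau$ to $1$. Now apply \eqref{PT}.
\end{proof}

We have no control over $\omega(\varphi)$. A second prime compensates for this.

\begin{lemma}\label{pair}
Let $\gamma\in\F_p$. There are distinct primes $\ell,\ell'\notin\Sigma$, elements $\varphi,\tau\in\Gamma_\ell$ and $\varphi',\tau'\in\Gamma_{\ell'}$ with $\varphi|_K=g$ and $\varphi'|_K=g'$, and cocycles $\omega,\omega':\Gamma(\Sigma\cup\{\ell,\ell'\})\to\EE$ such that
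$$\begin{pmatrix}\omega(\tau)&\omega'(\tau)\\\omega(\tau')&\omega'(\tau')\end{pmatrix}=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}\omega(\varphi)&\omega'(\varphi)\\\omega(\varphi')&\omega'(\varphi')\end{pmatrix}=\begin{pmatrix}\alpha-1&1\\\beta&\alpha'\end{pmatrix},$$
where $\aug(\alpha)=\aug(\alpha')=0$ and $\beta=(\gamma-\alpha')(\gamma+1-\alpha)-\gamma(\gamma+1)$.

Suppose moreover that finitely many elements of $\Gamma$ are marked, and let $\mathcal{N}$ be the normal subgroup generated by $\tau$ and $\tau'$. After multiplying each marked element, and conjugating each $\Gamma_v$ with $v\in\Sigma$, by an element of $\mathcal{N}$, both cocycles vanish on the marked elements, $\omega|_{\Gamma_v}=0$ and $\omega'|_{\Gamma_v}=\eta_v$.
\end{lemma}
\begin{proof}
For each $a\in\ker(\aug)$, apply Lemma \ref{one} with $g$ and with trivial local classes. We get distinct primes $\ell_a$ and cocycles $\omega_a$. Multiplying $\varphi_a$ by a power of $\tau_a$, we arrange that $\omega_a(\varphi_a)=\alpha_a-1$ with $\aug(\alpha_a)=0$.

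Let $K'/K$ be the admissible field cut out by all the $\omega_a$. The image of $(\omega_a)_a:\Gamma_K\to\prod_a\EE$ is a submodule which contains the images of the $\tau_a$, so it is everything. Hence $g'$ has a lift $g''$ to $K'$ with
$$\omega_a(g'')=(\gamma-a)(\gamma+1-\alpha_a)-\gamma(\gamma+1)\quad\textrm{for all }a.$$
Apply Lemma \ref{one} to $K'$ and $g''$, prescribing $\eta_v$ at $v\in\Sigma$ and the unramified homomorphism $\varphi_a\mapsto1$ at each $\ell_a$. This gives $\ell'$ and $\omega'$. Change $\varphi'$ by a power of $\tau'$ so that $\alpha'=\omega'(\varphi')$ has augmentation zero. Then $\ell=\ell_{\alpha'}$ and $\omega=\omega_{\alpha'}$ give the two matrices.

The map $\Omega=(\omega,\omega'):\mathcal{N}\to\EE^2$ is surjective. For $\sigma\in\mathcal{N}$ and $x\in\Gamma$ we have
$$\Omega(\sigma x)=\Omega(\sigma)+\Omega(x),\qquad\Omega(\sigma x\sigma^{-1})=\Omega(x)-(x-1)\Omega(\sigma).$$
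So any value on a marked element, and any coboundary on $\Gamma_v$, can be removed.
\end{proof}

\rmk The group $\mathcal{N}$ has trivial image in $\Gamma(\Sigma)$. These adjustments therefore do not change the values of any cocycle unramified outside $\Sigma$, and we shall make them without further mention. Note also that the character $\psi=\aug(\omega+\omega')$ satisfies $\psi(\tau)=\psi(\tau')=1$ and $\psi(\varphi)=\psi(\varphi')=0$.

\section{Variation of Selmer groups under twisting}\label{sectwist}

In this section we set up the matrix mentioned in Section \ref{intro} and show how to correct one of its digits. Since $U_L/p$ embeds in $\Hom(\Gamma_{L(\mu_p)},\F_p(m))$, Chebotarev's theorem gives a finite nonempty set $\Sigma_0$ of primes $v\nmid p$ of $k$, totally split in $L(\mu_p)$, such that
\begin{equation}\label{detect}
U_L/p\longrightarrow\bigoplus_{w\mid v\in\Sigma_0}H^1(L_w,\Z_p(m))/p\quad\textrm{is injective.}
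\end{equation}
We fix $\Sigma_0$, which may be taken arbitrarily large. \emph{The letter $\chi$ will always denote a character $\Gamma\to\F_p$ ramified at every prime of $\Sigma_0$.}

Let $W_\chi$ be the left $\Lambda$-module $\Lambda$, on which $\sigma\in\Gamma$ acts by
$$w\mapsto\kappa(\sigma)^i\zeta^{\chi(\sigma)}\,w\,(\sigma|_L)^{-1}.$$
The module $\Wb=W_\chi/\varpi$ is admissible and independent of $\chi$, and $H^0(k,\Wb^D)=0$.

For a finite place $v$, let $\cL_v$ be the lattice of all continuous cocycles $\Gamma_v\to W_\chi$, with one exception: if $v\mid p$ and $i=1-m$, we take only those whose class is torsion. In all cases $\cL_v$ is saturated in the module of continuous maps $\Gamma_v\to W_\chi$. A cocycle with values in $W_\chi/\varpi^n$ is \emph{regular at $v$} if its restriction to $\Gamma_v$ lifts to $\cL_v$. This depends only on its class.

Let $v\nmid p$. As $i\neq0,1$, the group $H^1(k_v,W_\chi)$ is finite, and regular means unramified if $W_\chi$ is unramified at $v$. If $v$ splits totally in $L(\mu_p)$ and $\chi(\Gamma_v)\neq0$, then $\cL_v$ consists of the maps $\sigma\mapsto(\sigma-1)w$ with $w\in\varpi^{-1}W_\chi$. For such $v$ we obtain two rules.
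\begin{enumerate}
\item[(R1)] If $\chi(\varphi)=0$ and $\chi(\tau)=1$, a cocycle $x$ with values in $\Wb$ is regular at $v$ if and only if $x(\varphi)=0$.
\item[(R2)] If $\chi(\varphi)=1$ and $\chi(\tau)=e\in\{0,1\}$, a regular cocycle satisfies $x(\tau)=e\,\theta_v\,x(\varphi)$, where $\theta_v=\varpi/(\kappa(\varphi)^i\zeta-1)\equiv1\pmod\varpi$.
\end{enumerate}

Let $\Sel(\chi)\subseteq H^1(k,\Wb)$ be the group of everywhere regular classes, and let $\Sel^*(\chi)$ be the dual Selmer group. Let $Z^\tor$ be the lattice of cocycles $\Gamma\to W_\chi$ with torsion class. It has $\oo$-rank $|G|$. Its elements are of the form $\sigma\mapsto(\sigma-1)w$ with $w\in\varpi^{-1}W_\chi$, as one sees on inertia at $\Sigma_0$. Since $\Gamma$ acts on $W_\chi/\varpi^2=\Wb\otimes\oo_2$ through the twist by $1+\varpi\chi$, the image of $Z^\tor$ in $\Sel(\chi)$ is
$$t(\chi)=\{\chi\cdot w: w\in H^0(k,\Wb)\},$$
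and the torsion subgroup of $H^1(k,W_\chi)$ maps isomorphically onto it. By Shapiro's lemma, $t(\chi)$ is also the group of classes in $H^1(k,\Wb)$ which vanish over $L(\mu_p)k_\chi$.

Put $K_n=L(\mu_{p^{n+1}})k_\chi$. Let $Q$ be a set of $a$ primes not above $p$ which split totally in $K_n$. Let $Z_n=Z_n(\chi,Q)$ be the $\Lambda$-module of cocycles $\Gamma\to W_\chi/\varpi^n$ which are regular at all finite places outside $Q$. Write $V=\oo\otimes V_L$, let $\pm$ stand for $+$ if $i=m$ and for $-$ if $i=1-m$, and put
$$r=(a+1)|G|\pm\dim_{\Q_p}V_L.$$
Lengths and ranks are taken over $\oo$ in this section and the next, and $\langle\cdot,\cdot\rangle$ is the scalar product of characters of $G$.

\begin{lemma}\label{count}
The length of $Z_n$ is $nr$ plus the length of the corresponding dual Selmer group. For every $\Lambda$-lattice $P$,
$$\len\Hom_\Lambda(P,Z_n)\geq n\,\langle P,(a+1)\Lambda\pm V\rangle.$$
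\end{lemma}
\begin{proof}
Let $W'=\Hom_\Lambda(P,W_\chi)$. Apply \eqref{GW} to $W'/\varpi^n$, with no condition at $Q$ and with the conditions induced by $\Hom_\Lambda(P,\cL_v)$ elsewhere. The dual module has no invariants. Passing from classes to cocycles replaces the length of the global invariants by $n\,\rk P$. Each prime of $Q$ contributes $n\,\rk P$, and the other primes not above $p$ contribute $0$. The primes above $p$ together contribute $n[k:\Q]\,\rk P$ if $i=m$, and $0$ otherwise. An archimedean place $v$ contributes $-n\,\rk (W')^{\Gamma_v}$. By the definition of $X_L$, the places above $p\infty$ contribute $\pm n\langle P,V\rangle$ in total. The cocycles so counted embed in $\Hom_\Lambda(P,Z_n)$, and they form $Z_n$ when $P=\Lambda$.
\end{proof}

Fix an integer $b_0\geq1$.

\begin{defi}
A \emph{frame} of level $n$ and size $(a,b)$ consists of $\chi$ and $Q$ as above, an element $\tau_q$ for each $q\in Q$, and elements $g_1,\dots,g_b\in\Gamma_{K_n}$, subject to the conditions below. For $j\leq n$, let $M_j$ be the image of
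$$\ev:Z_j\to\Lambda_j^b\oplus\Lambda_j^a,\qquad x\mapsto\big((x(g_\mu))_\mu,\,(x(\tau_q))_q\big).$$
We require that $\dim Z_1=r$, that $\dim M_1=r-|G|$, and that $M_1=\Lambda_1^b\oplus M_1^0$, where $\Lambda_1^a/M_1^0$ has a free direct summand of rank $b_0$. We call $M_n$ the \emph{module} of the frame.
\end{defi}

The Smith normal form gives the following fact.
\begin{enumerate}
\item[(S)] If a matrix over $\oo_n$ has a kernel of dimension $r$ modulo $\varpi$, then its kernel has length at most $nr$. In case of equality, the kernel is a free direct summand and maps onto the kernel modulo $\varpi^j$ for every $j\leq n$.
\end{enumerate}
Since the $\cL_v$ are saturated, the $Z_j$ are the kernels modulo $\varpi^j$ of a single matrix. So for a frame, Lemma \ref{count} shows that $Z_n$ is free of rank $r$ over $\oo_n$ and maps onto each $Z_j$. The elements $g_\mu$ and $\tau_q$ act trivially on $W_\chi/\varpi^{n+1}$, so $\ev$ kills $Z^\tor/\varpi^j$. Comparing with $\dim M_1$, we find that
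\begin{equation}\label{exact}
0\to Z^\tor/\varpi^j\to Z_j\to M_j\to0
\end{equation}
is exact and that $M_j$ is an $\oo_j$-free direct summand of $\Lambda_j^{b+a}$.

\begin{prop}\label{exist}
There are $a$ and $b\geq b_0$ such that frames of size $(a,b)$ exist at every level.
\end{prop}
\begin{proof}
Lemma \ref{one} with $\EE=\F_p$ gives a character $\chi_1$ ramified at all primes of $\Sigma_0$. Let $\Sigma$ consist of the places above $p\infty$ and those ramified in $Lk_{\chi_1}$. Let $K$ be the admissible field cut out over $L(\mu_p)$ by $\chi_1$ and $H^1(\Gamma(\Sigma),\Wb)$. Choose $g'_1,\dots,g'_b\in\Gamma$ fixing $L(\mu_p)k_{\chi_1}$, the first $b_0$ of them equal to $1$, so that a class in $\Sel(\chi_1)$ vanishing on all of them lies in $t(\chi_1)$. Mark these elements.

Let $\EE$ be the image of $\F_p[\Gamma]$ in $\End(\Wb\oplus\F_p)$. Apply Lemma \ref{pair} for $\mu=1,\dots,b$ in turn, with $\gamma=0$, $\eta_v=0$, $g=1$ and $g'=g'_\mu$. At each step, enlarge $K$ and $\Sigma$ by the cocycles and primes already found. Then the cocycles of each pair vanish on the decomposition groups of all the other pairs. Put $\chi=\chi_1+\sum\psi_\mu$, and let $\Sigma'$ be the union of the original $\Sigma$ and the new primes.

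A class $y\in H^1(\Gamma(\Sigma'),\Wb)$ can be written uniquely as
$$y=x+\sum_\mu(\omega_\mu u_\mu+\omega'_\mu u'_\mu),\qquad x\in H^1(\Gamma(\Sigma),\Wb),\quad u_\mu,u'_\mu\in\Wb.$$
Since $\beta_\mu=\alpha'_\mu(\alpha_\mu-1)$, we have
\begin{equation}\label{rows}
y(\varphi_\mu)=(\alpha_\mu-1)u_\mu+u'_\mu,\qquad y(\varphi'_\mu)-\alpha'_\mu y(\varphi_\mu)=x(g'_\mu).
\end{equation}
By (R1), $\Sel(\chi)=t(\chi_1)\oplus\XX$, where $\XX\cong\Lambda_1^b$ is defined by $x=0$ and $u'_\mu=(1-\alpha_\mu)u_\mu$. For $w\in H^0(k,\Wb)$ we have $\chi w-\chi_1w=\sum(\omega_\mu+\omega'_\mu)w\in\XX$. Hence also $\Sel(\chi)=t(\chi)\oplus\XX$.

For $\mu\leq b_0$, the second expression in \eqref{rows} vanishes for all $y$. By \eqref{PT}, $\Lambda_1^{b_0}$ is then a subquotient of $\Sel^*(\chi)^\vee$. Being projective and injective, it is a direct summand.

Now fix $n$. Suppose that a class in $\XX$ vanishes over $K_n$. It is unramified at $\Sigma_0$, so it vanishes over $L(\mu_{p^{n+1}})$. It is then unramified at the new primes, hence zero. Thus the image of $\Gamma_{K_n}$ in $\Hom_G(\XX,\Wb)\cong\Lambda_1^b$ is a right submodule with zero annihilator in $\XX$. By self-injectivity it is everything. So there are $g_1,\dots,g_b\in\Gamma_{K_n}$ such that evaluation at them is an isomorphism $\XX\to\Lambda_1^b$.

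Let $a=\dim\Sel^*(\chi)$. By Lemma \ref{inj} and Chebotarev's theorem, there is a set $Q$ of $a$ primes outside $\Sigma'$, totally split in $K_n$, such that no nonzero class of $\Sel^*(\chi)$ is trivial at all of them. Then $\dim Z_1=r$ by Lemma \ref{count}. The kernel of $\ev$ on $Z_1$ consists of the cocycles with class in $t(\chi)$, so it has dimension $|G|$. Finally $M_1$ contains $\Lambda_1^b\oplus0$, and $\Lambda_1^a/M_1^0\cong\Sel^*(\chi)^\vee$ by \eqref{PT}.
\end{proof}

We fix this size $(a,b)$. Before varying a frame we need a combinatorial lemma. Let $I=\{1,\dots,J\}\times\{1,\dots,j\}$ and
$$f(t)=\sum_{\mu=1}^J\prod_{\lambda=1}^jt_{(\mu,\lambda)}.$$
A map $P$ from $\{0,1\}^I$ to an abelian group has \emph{degree less than $j$} if it is of the form $P(e)=\sum_{|E|<j}P_E\,e^E$, where $E\subseteq I$ and $e^E=\prod_{s\in E}e_s$.

\begin{lemma}\label{cube}
Let $\mathfrak{B}$ be a finite abelian $p$-group, let $j\geq1$, and let $J$ be large in terms of $j$ and $|\mathfrak{B}|$. For every $P:\{0,1\}^I\to\mathfrak{B}$ of degree less than $j$, there is $e$ with $P(e)=P(0)$ and $f(e)\equiv1\pmod p$.
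\end{lemma}
\begin{proof}
Assume that $P(0)=0$. In $\F_p[\mathfrak{B}]$ we have $[P(e)]=\prod_E(1+([P_E]-1)e^E)$, and the $|\mathfrak{B}|$-th power of the augmentation ideal is zero. Taking the coefficient of $[0]$, we see that the indicator function of $\{P=0\}$ is a nonzero multilinear polynomial over $\F_p$ of degree at most $j|\mathfrak{B}|$. So $\{P=0\}$ has density at least $2^{-j|\mathfrak{B}|}$.

Let $\rho$ be a complex character of $\mathfrak{B}$ and let $z\neq1$ be a complex $p$-th root of unity. Apply the Cauchy-Schwarz inequality once for each of the $j$ columns of $I$. Every monomial of $P$ misses a column, so $P$ disappears from the resulting $j$-fold difference. Writing $\mathbb{E}$ for the average, we get
$$\big|\mathbb{E}_e\,\rho(P(e))z^{f(e)}\big|^{2^j}\leq\mathbb{E}_{e,e'}\,z^{f(e-e')}=\big(1-2^{-j}(1-\mathrm{Re}\,z)\big)^J.$$
This tends to $0$ as $J\to\infty$. By Fourier inversion, the set $\{P=0,\ f\equiv1\}$ has density at least $2^{-j|\mathfrak{B}|}/p-o(1)$.
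\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{vary}
Let $M_n$ be the module of a frame of level $n$, let $1\leq j<n$, and let $\xi:\Lambda_1^b\to\Lambda_1^a$ be $\Lambda$-linear. There is a frame of level $n$ whose module $M'_n$ has the same reduction as $M_n$ modulo $\varpi^j$ and satisfies
$$(y,\,z+\varpi^j\xi(y))\in M'_n+\varpi^{j+1}\Lambda_n^{b+a}$$
for all $(y,z)\in M_n$ with $z\equiv0\pmod\varpi$.
\end{prop}
\begin{proof}
Let $\Sigma$ consist of $Q$, the places above $p\infty$ and those ramified in $K_n$. Choose a free submodule $\XX\subseteq Z_1$ which $\ev$ maps isomorphically onto $\Lambda_1^b\oplus0$. For $x\in\XX$, write $\xi(x)_q=\sum_\mu x(g_\mu)\xi_{\mu q}$ with $\xi_{\mu q}\in\Lambda_1$.

The conjugates of $g_1,\dots,g_b$ lie in $\Gamma_{K_n}$, and their images generate the group $\Hom_G(\XX,\Wb)$. So there is $g_0\in\Gamma_{L(\mu_p)}$ with $\chi(g_0)=1$ on which $\XX$ vanishes. Let $\mathcal{G}(\Sigma)$ be the Galois group over $k$ of the maximal pro-$p$ extension of $L(\mu_p)$ unramified outside $\Sigma$. Complete $g_0,\dots,g_b$ to a finite list of elements of $\Gamma$ which generate $\mathcal{G}(\Sigma)$ topologically, and mark them. Let $\mathbf{g}$ be this list followed by the $\tau_q$. The integer $J$ will be chosen large in terms of these data.

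\medskip\noindent\emph{Step 1: a family of twists.} Let $\overline{\cA}=\F_p[t_s:s\in I]/(t_s^2)$. We construct disjoint pairs $T_s$ of primes outside $\Sigma$, with union $T$, and characters $\psi_s$ unramified outside $T_s$, with the following properties. Every $\ell\in T$ splits totally in $L(\mu_p)$, and $\chi(\varphi_\ell)=1$. The character $\psi_s$ vanishes on the marked elements, on $\Gamma_v$ for $v\in\Sigma$ and on all the $\varphi_\ell$, while $\psi_s(\tau_\ell)=1$ for $\ell\in T_s$. Moreover, if $\Gamma$ acts on $\overline{\cA}$ through $\Psi=\prod(1+t_s)^{\psi_s}$, the following cocycles exist.
\begin{enumerate}
\item[(a)] For $x\in\XX$, a cocycle $\tilde x:\Gamma(\Sigma\cup T)\to\Wb\otimes\overline{\cA}$. It agrees with $x$ on the marked elements and on $\Gamma_v$ for $v\in\Sigma\smallsetminus Q$. For $q\in Q$ we have $\tilde x(\tau_q)=f(t)\xi(x)_q$. For $\ell\in T_s$ we have $\tilde x(\tau_\ell)=0$ and $\tilde x(\varphi_\ell)\equiv0\pmod{t_s}$.
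\item[(b)] For $s\in I$ and $u\in\Wb^{T_s}$, a cocycle $x_u:\Gamma(\Sigma\cup T)\to\Wb\otimes\overline{\cA}/t_s$. It vanishes on the marked elements and on $\Gamma_v$ for $v\in\Sigma$. For $\ell\in T_{s'}$ with $s'\neq s$ we have $x_u(\tau_\ell)=0$ and $x_u(\varphi_\ell)\equiv0\pmod{t_{s'}}$. For $\ell\in T_s$ we have $x_u(\tau_\ell)=u_\ell$. Modulo all the variables, the map $u\mapsto(u_\ell-x_u(\varphi_\ell))_{\ell\in T_s}$ is bijective.
\end{enumerate}

We adjoin the indices one at a time, setting the variables not yet adjoined equal to zero. We start from $\tilde x=x$. Suppose that the construction has been made over a ring $\overline{\cA}'$, and let $s$ be the next index. Let $\mathbf{x}:\Gamma\to\mathbf{U}$ be the direct sum of all the cocycles in (a) and (b) obtained so far. Let $\Gamma$ act on $\mathbf{U}\oplus\F_p$ by
$$\sigma(\mathbf{u},c)=(\sigma\mathbf{u}+c\,\mathbf{x}(\sigma),\,c),$$
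and let $\EE$ be the image of $\F_p[\Gamma]$ in $\End(\mathbf{U}\oplus\F_p)$. Then $\EE$ is admissible, and so is its splitting field $K$ over $L(\mu_p)k_\chi$. The element $g_0$ has image $1$ in $\EE$.

The earlier elements $\tau_\ell$ act on $\Wb\otimes\overline{\cA}'$ as the $1+t_{s'}$. So every right multiplication by an element of $\overline{\cA}'[G]$ is induced by $\F_p[\Gamma]$. Choose $\lambda_{\mu q}\in\F_p[\Gamma]$ inducing right multiplication by $-\xi_{\mu q}\,\partial f/\partial t_s$, and put
$$\epsilon_q=\sum_{\mu=1}^b\lambda_{\mu q}(g_\mu-1)\in\EE.$$
This endomorphism kills $\mathbf{U}$. It sends $(0,1)$ to the vector of $\mathbf{U}$ whose component at $\tilde x$ is $-\xi(x)_q\,\partial f/\partial t_s$ and whose components at the $x_u$ are zero. Since $\Gamma_q$ acts trivially on $\mathbf{U}$, it fixes $\epsilon_q$. As $\mathrm{N}q\equiv1\pmod p$, there is a homomorphism $\eta_q:\Gamma_q\to\F_p\epsilon_q$ with $\eta_q(\tau_q)=\epsilon_q$, and it is a cocycle.

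Apply Lemma \ref{pair} with $\gamma=1$ and $g=g'=g_0$. We prescribe $\eta_q$ at $q\in Q$, and $0$ at the other places of $\Sigma$ and at the earlier pairs. Put $T_s=\{\ell,\ell'\}$ and write $(\omega+\omega')\cdot(0,1)=(\mathbf{x}_1,\psi_s)$. The character $\psi_s$ has the required properties, and
$$\mathbf{x}_1(\sigma\sigma')=\mathbf{x}_1(\sigma)+\sigma\mathbf{x}_1(\sigma')+\psi_s(\sigma')\mathbf{x}(\sigma).$$
It follows that $\mathbf{x}+t_s(\psi_s\mathbf{x}-\mathbf{x}_1)$ is a cocycle with values in $\mathbf{U}[t_s]/(t_s^2)$ twisted by $1+t_s\psi_s$. It equals $\mathbf{x}$ wherever $\omega+\omega'$ vanishes, and it equals $\mathbf{x}-t_s\,\eta_q\cdot(0,1)$ on $\Gamma_q$. It vanishes on $\tau$ and $\tau'$. It is divisible by $t_s$ on $\varphi$ and $\varphi'$, because $\mathbf{x}(g_0)=0$. Its components therefore extend the earlier cocycles as required.

For $u=(u_\ell,u_{\ell'})$, put $x_u=\omega u_\ell+\omega'u_{\ell'}$, with values in $\Wb\otimes\overline{\cA}'$. It vanishes on $\Gamma_q$ because $\epsilon_q$ kills $\mathbf{U}$. Only the last assertion of (b) remains to be checked. An element of the kernel of that map satisfies $u_{\ell'}=(2-\alpha)u_\ell$ and $(1-\alpha')u_{\ell'}=\beta u_\ell$. Since $\beta=(1-\alpha')(2-\alpha)-2$, this gives $2u_\ell=0$, so $u=0$. The construction is complete.

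\medskip\noindent\emph{Step 2: a linear system.} Let $\cA=\oo_n[t_s:s\in I]/(t_s^2-\varpi t_s)$. Then $\cA/\varpi=\overline{\cA}$ and $(1+t_s)^p=1$. Let $\mathcal{W}=W_\chi\otimes_\oo\cA$, twisted by $\Psi$. For $e\in\{0,1\}^I$, the specialization $t_s\mapsto\varpi e_s$ turns $\mathcal{W}$ into $W_{\chi_e}/\varpi^n$, where $\chi_e=\chi+\sum e_s\psi_s$.

Choose a finite quotient $\mathcal{G}$ of $\mathcal{G}(\Sigma\cup T)$ through which the action on $\mathcal{W}$ factors, together with all cocycles on $\Gamma(\Sigma\cup T)$ with values in quotients of $\mathcal{W}$. The list $\mathbf{g}$ and the $\tau_\ell$ generate $\mathcal{G}(\Sigma\cup T)$. Indeed, the subgroup they generate maps onto $\mathcal{G}(\Sigma)$, and it contains all conjugates of the $\tau_\ell$ modulo the Frattini subgroup of the pro-$p$ part. Write each element of $\mathcal{G}$ as a word in these generators.

Take unknown values $x$ on $\mathbf{g}$ and $u=(u_s)_{s\in I}$ on the $\tau_\ell$, with $u_s\in\mathcal{W}^{T_s}$. Applying the cocycle rule to the chosen words gives a function $X:\mathcal{G}\to\mathcal{W}$ which is $\cA$-linear in $(x,u)$. Require that $X$ be a cocycle with the given values on the generators, and that $X|_{\Gamma_v}\in\cL_v\otimes\cA$ for finite $v\in\Sigma\smallsetminus Q$. These requirements are scalar linear equations over $\cA$. We write them, and the values of $X$ on Frobenius elements, as
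$$Ax+\sum_sC_su_s=0,\qquad(X(\varphi_\ell))_{\ell\in T_s}=B_sx+\sum_{s'}D_{ss'}u_{s'}.$$
Modulo the maximal ideal of $\cA$, the kernel of $A$ is the set of values of $Z_1$ on $\mathbf{g}$. We keep only a minimal set of equations with this property. \emph{The size of $A$ is then independent of $J$.}

The cocycles in (b) satisfy the system modulo $(\varpi,t_s)$. Hence
\begin{equation}\label{cong1}
C_s\equiv0\bmod(\varpi,t_s),\qquad D_{s's}\equiv0\bmod(\varpi,t_s,t_{s'})\quad(s'\neq s),
\end{equation}
and $1-D_{ss}$ is invertible. Let $x\in Z_n$ have its reduction in $\XX$. Put $y_x=x(\mathbf{g})+f(t)\tilde\xi(x)$, where $\tilde\xi(x)$ is a constant lift of $\xi(x)$ placed in the coordinates $\tau_q$. The cocycles in (a) give
\begin{equation}\label{cong2}
Ay_x\equiv0\bmod\varpi,\qquad B_sy_x\equiv0\bmod(\varpi,t_s).
\end{equation}

\medskip\noindent\emph{Step 3: elimination.} We now regard elements of $\cA$ as functions of $e$. They give the ring $\mathcal{P}$ of functions $\sum_Ea_E\varpi^{|E|}e^E$ with $a_E\in\oo_n$. Note that $e_st_s=\varpi e_s$.

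By (R2), a cocycle in $Z_n(\chi_e,Q)$ satisfies $u_s=e_s\theta_s(B_sx+\sum_{s'}D_{ss'}u_{s'})$, where $\theta_s$ is a constant diagonal matrix congruent to $1$. Putting $N_s=(1-\theta_sD_{ss})^{-1}\theta_s$, we get
$$u_s=e_sN_s\Big(B_sx+\sum_{s'\neq s}D_{ss'}u_{s'}\Big).$$
By \eqref{cong1}, iterated substitution terminates. So $x$ determines $u$, and $\mathcal{E}(e)x=0$, where
$$\mathcal{E}=A+\sum_{l\geq1}\ \sum_{s_1,\dots,s_l}C_{s_1}e_{s_1}N_{s_1}D_{s_1s_2}e_{s_2}N_{s_2}\cdots D_{s_{l-1}s_l}e_{s_l}N_{s_l}B_{s_l}$$
and consecutive indices are distinct. By \eqref{cong1}, a term of length $l$ has entries in $\varpi^le_{s_1}\cdots e_{s_l}\mathcal{P}\subseteq\mathcal{P}$. When it is applied to $y_x$, \eqref{cong2} provides one more factor $\varpi$. Thus $\mathcal{E}$ has entries in $\mathcal{P}$, and $\mathcal{E}y_x$ has entries in $\varpi\mathcal{P}$.

Consequently the map
$$e\longmapsto\big(\mathcal{E}(e)\bmod\varpi^j,\ (\mathcal{E}(e)y_x(e)\bmod\varpi^{j+1})_x\big)$$
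has degree less than $j$. Its target does not depend on $J$, and $\mathcal{E}(0)y_x(0)=0$. For large $J$, Lemma \ref{cube} gives $e$ such that
\begin{equation}\label{cong3}
\mathcal{E}(e)\equiv\mathcal{E}(0)\bmod\varpi^j,\qquad\mathcal{E}(e)\big(x(\mathbf{g})+\varpi^j\tilde\xi(x)\big)\equiv0\bmod\varpi^{j+1}
\end{equation}
for all $x$ as above.

The kernel of $\mathcal{E}(e)$ modulo $\varpi$ has dimension $r$. For $n'\leq n$, the module $Z_{n'}(\chi_e,Q)$ embeds in the kernel modulo $\varpi^{n'}$, and it has length at least $n'r$ by Lemma \ref{count}. By (S) it equals this kernel, and every solution modulo $\varpi^{n'}$ lifts to $Z_n(\chi_e,Q)$. The same holds for $e=0$. So $\chi_e$, $Q$, the $\tau_q$ and the $g_\mu$ form a frame, whose module agrees with $M_n$ modulo $\varpi^j$. Finally, by \eqref{exact}, every $(y,z)\in M_n$ with $z\equiv0\pmod\varpi$ is $\ev(x)$ for some $x$ with reduction in $\XX$. The second congruence in \eqref{cong3} then gives the last assertion.
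\end{proof}

\section{Higher units with prescribed Galois structure}\label{seclattice}

We now prove Theorem \ref{lattice}. Choose $b_0\geq1$ such that $N^*$ is generated by $b_0$ elements. The modules of frames of level $n$ form a finite nonempty set, and reduction makes these sets an inverse system. Its limit $\mathcal{M}$ is a nonempty compact set of saturated $\Lambda$-sublattices of $\Lambda^b\oplus\Lambda^a$. Each of them can be written as
$$M(F,M^0)=\{(y,\,Fy+z): y\in\Lambda^b,\ z\in M^0\},$$
where $F:\Lambda^b\to\varpi\Lambda^a$ is linear and $M^0\subseteq\Lambda^a$ is saturated.

\begin{lemma}\label{move}
Let $M(F,M^0)\in\mathcal{M}$, and let $F'\equiv F\pmod{\varpi^j}$ with $j\geq1$. Then $M(F',M'^0)\in\mathcal{M}$ for some $M'^0$ congruent to $M^0$ modulo $\varpi^j$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{vary} with $\xi=(F'-F)/\varpi^j$ at all levels $n>j$. By compactness we obtain $M(F'',M''^0)\in\mathcal{M}$ with $F''\equiv F'\pmod{\varpi^{j+1}}$ and $M''^0\equiv M^0\pmod{\varpi^j}$. Repeat this with $j+1,j+2,\dots$ and pass to the limit.
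\end{proof}

\begin{lemma}\label{char}
Let $M=M(F,M^0)\in\mathcal{M}$. The lattice $Y=\Lambda^a/M^0$ has the character of $b\Lambda\mp V$, and it maps onto $\Lambda^{b_0}$.
\end{lemma}
\begin{proof}
Let $P$ be a $\Lambda$-lattice. By \eqref{exact}, the length of $\Hom_\Lambda(P,Z_n)$ is at most $n\langle P,M\oplus\Lambda\rangle+O(1)$, because $\mathrm{Ext}^1_\Lambda$ between lattices is killed by $|G|$. Letting $n\to\infty$ in Lemma \ref{count}, we get $\langle P,M\rangle\geq\langle P,a\Lambda\pm V\rangle$. Equality holds for $P=\Lambda$, hence for every $P$. This proves the first assertion, since $M\cong\Lambda^b\oplus M^0$. By the definition of a frame there is a surjection $Y/\varpi\to\Lambda_1^{b_0}$. It lifts to $Y$, because $\Hom_\Lambda(Y,\Lambda_n)=\Hom_\oo(Y,\oo_n)$ for all $n$.
\end{proof}

Let $\cH_\chi$ be $H^1(k,W_\chi)$ if $i=m$, and $H^1(k,W_\chi^*(1))$ if $i=1-m$. In both cases $\cH_\chi=H^1(L,\oo(m)\otimes\zeta^{\pm\chi})$. The augmentation ideal of $\Z_p[\Gal(k_\chi/k)]$ is isomorphic to $\oo$, so Shapiro's lemma identifies $\cH_\chi$ with the kernel of the norm $U_{Lk_\chi}\to U_L$. In particular $\cH_\chi$ and $N$ have the same rank.

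\begin{prop}\label{realize}
There is $\chi$ such that $\cH_\chi\cong\tor(\cH_\chi)\oplus N$ as $\Lambda$-modules.
\end{prop}
\begin{proof}
By Lemma \ref{move}, $\mathcal{M}$ has an element $M(0,M^0)$. Put $Y=\Lambda^a/M^0$. Using Lemma \ref{char}, we choose a map $\overline{F}:\Lambda^b\to Y$ and an integer $c$ as follows.
\begin{itemize}
\item If $i=m$, dualize a surjection $\Lambda^b\to N^*$ to make $N$ a saturated sublattice of $\Lambda^b$. Then $\Lambda^b/N$ and $Y$ have the same character. Take $\overline{F}$ with kernel $N$ and with image containing $\varpi^cY$.
\item If $i=1-m$, choose a surjection $Y\to N^*$. Its kernel $Y_0$ has the character of $\Lambda^b$. Take $\overline{F}$ with image between $\varpi^cY_0$ and $Y_0$.
\end{itemize}
Lift $\overline{F}$ to $F:\Lambda^b\to\Lambda^a$, and let $j$ be large. By Lemma \ref{move}, $M(\varpi^jF,M'^0)\in\mathcal{M}$ for some $M'^0\equiv M^0\pmod{\varpi^j}$. Take a frame of level $2j$ whose module is the reduction of this lattice, and let $\chi$ be its character. We shall construct a $\Lambda$-linear map
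\begin{equation}\label{map}
\cH_\chi/\tor(\cH_\chi)\longrightarrow N/\varpi^{j-c}
\end{equation}
which is injective modulo $\varpi$. The ranks being equal, it is an isomorphism modulo $\varpi^{j-c}$. Maranda's theorem then gives $\cH_\chi/\tor(\cH_\chi)\cong N$.

Suppose that $i=m$. Every continuous cocycle $\Gamma\to W_\chi$ is regular everywhere, so $\ev$ sends it to an element $(y,0)$ of $M_{2j}$. Then $\varpi^jFy\in M'^0+\varpi^{2j}\Lambda^a$. As $M'^0$ is saturated, it follows that $\overline{F}y\in\varpi^jY$. Hence $y\in N+\varpi^{j-c}\Lambda^b$. This defines \eqref{map}, and \eqref{exact} shows that it is injective modulo $\varpi$. It also follows from \eqref{exact} that $\Sel(\chi)/t(\chi)\cong\Lambda_1^b$, so $t(\chi)$ is a direct summand of $\Sel(\chi)$. The composite $\cH_\chi\to\Sel(\chi)\to t(\chi)\cong\tor(\cH_\chi)$ then splits off the torsion.

Suppose that $i=1-m$. Then $\cH_\chi$ is torsion-free, because $H^0(k,\Wb^D)=0$. A class $y\in\cH_\chi$ is unramified at $Q$. The sum of the local pairings at $Q$ therefore defines a linear form $\lambda_y:\Lambda^a\to\oo_{2j}$ in the values on the $\tau_q$. At a finite place outside $Q$, a regular cocycle lifts to a torsion class, so it pairs trivially with $y$. By reciprocity, $\lambda_y$ kills $M'^0+\varpi^jF\Lambda^b$. Modulo $\varpi^j$ it then kills $M^0+F\Lambda^b$, and modulo $\varpi^{j-c}$ it factors through $Y/Y_0=N^*$. This defines \eqref{map}. If $\lambda_y\equiv0\pmod\varpi$, the image of $y$ in $H^1(k,\Wb^D)$ lies in the dual Selmer group of $Z_1$. That group is zero by Lemma \ref{count}, since $\dim Z_1=r$. So $y\in\varpi\cH_\chi$.
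\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Take $\chi$ as in Proposition \ref{realize}, and put $k'=k_\chi$ and $L'=Lk'$. The extension $k'/k$ is ramified at $\Sigma_0$, so it is linearly disjoint from $L$. Enlarging $\Sigma_0$ gives infinitely many such fields.

Let $w$ lie above $\Sigma_0$. Then $L'_w/L_w$ is totally ramified of degree $p$. Every class in $H^1(L'_w,\Z_p(m))$ is unramified, hence comes from $L_w$, and its norm is divisible by $p$. By \eqref{detect}, the norm maps $U_{L'}$ into $pU_L$. Therefore $U_{L'}=U_L+\cH_\chi$.

The intersection $U_L\cap\cH_\chi$ is killed by $p$. Conversely, $\tor(\cH_\chi)$ is killed by $\varpi$, so it is fixed by $\Gal(L'/L)$ and lies in $U_L$. Thus $U_L\cap\cH_\chi=\tor(\cH_\chi)$, and $U_{L'}\cong U_L\oplus N$.
\end{proof}

By iteration, starting from a totally imaginary $k$, every $\Z_p[G]$-lattice is a direct summand of $U_L$ for some $G$-extension. Over a fixed base field there is an obstruction. We write $h_k$ for $h_k^S$ when $S$ is the set of archimedean places.

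\begin{prop}\label{fixed}
For any $G$-extension $L/k$, the group $H^1(G,U_L)$ is killed by $\exp(G)\,h_k$. In particular, if $G=(\Z/p)^s$ and $p^{s-1}\nmid h_k$, the augmentation ideal of $\Z_p[G]$ is not a direct summand of $U_L$.
\end{prop}
\begin{proof}
Let $S$ contain the primes above $p$ and the ramified primes. By the Hochschild-Serre spectral sequence, $H^1(G,U_L)$ is the kernel of the restriction $H^2(\mathcal{O}_k^S,\Z_p(m))\to H^2(\mathcal{O}_L^S,\Z_p(m))$. At $v\nmid p$, restriction acts on residues as the ramification index times an injective map, and the $p$-part of this index divides $\exp(G)$. So $\exp(G)$ times an element of the kernel has no residues, and lies in $H^2(\mathcal{O}_k[\frac1p],\Z_p(m))$. For the last assertion, note that the first cohomology group of the augmentation ideal is cyclic of order $p^s$.
\end{proof}

\section{Computations with the class number quotient}\label{secvalues}

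In this section we deduce Theorem \ref{range}. We first find lattices with prescribed $\nu$. The second half of the next proof is a standard argument from the theory of degenerations of modules, compare \cite{Bo}.

\begin{lemma}\label{theta}
As $A$ runs over the finite $\F_p[G]$-modules, the integer $\sum n_H\dim A_H$ runs over $d\Z$.
\end{lemma}
\begin{proof}
By duality we may consider instead
$$\vartheta(A)=\sum_Hn_H\dim A^H=\sum_Ym_Y\dim\Hom_G(Y,A).$$
Its values form a submonoid of $d\Z$. If $Y$ is not projective, let $0\to Y''\to Y'\to Y\to0$ be its almost split sequence \cite[\S4.12]{Be}. If $Y$ is projective, let $Y'=\mathrm{rad}\,Y$ and $Y''=0$. In both cases, a map to $Y$ from an indecomposable module lifts to $Y'$ exactly when it is not an isomorphism. Hence $\vartheta(Y)-\vartheta(Y')+\vartheta(Y'')=m_Yf_Y$, and the values generate $d\Z$ as a group. It remains to show that $\vartheta$ takes both signs when $d\neq0$.

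Suppose, say, that $\vartheta\geq0$. Counting double cosets shows that $\vartheta$ vanishes on permutation modules, hence on their direct summands. In particular it vanishes on $P=\bigoplus_{m_Y>0}Y^{m_Y}$ and $P'=\bigoplus_{m_Y<0}Y^{-m_Y}$. These modules have the same dimension, so both are nonzero. Choose a map $P^n\to P'$ through which all maps $P\to P'$ factor, and let $A$ be its kernel. Then
$$\vartheta(A)=n\vartheta(P)-\vartheta(P')-\dim\mathrm{coker}\big(\Hom_G(P',P^n)\to\End_G(P')\big).$$
Since $P'$ is not a direct summand of $P^n$, this is negative, a contradiction.
\end{proof}

\begin{lemma}\label{small}
Let $t\in d\Z$. For all large $\rho$ there is a $\Lambda$-lattice $N$ spanning $\Lambda^\rho\otimes\Q$ with $\nu(N)=t$.
\end{lemma}
\begin{proof}
Choose $A$ with $\sum n_H\dim A_H=t$, and regard it as a $\Lambda$-module. For large $\rho$ there is an exact sequence $0\to N\to\Lambda^{n+\rho}\to\Lambda^n\to A\to0$. The induced map $(\Lambda^{n+\rho})^H\to(\Lambda^n)^H$ has kernel $N^H$ and cokernel isomorphic to $A_H$. By the snake lemma, $q(N)q(\Lambda^n)=q(\Lambda^{n+\rho})p^{-t}$. Now use \eqref{nu}.
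\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
We first show that $v_p(h_\Theta)\in d\Z$. Each indecomposable summand $Y$ of a permutation module over $\F_p$ lifts uniquely to a summand $\widetilde{Y}$ of a permutation module over $\Z_p$, and endomorphisms lift as well \cite[\S3.11]{Be}. For large $S$, Shapiro's lemma then gives
$$v_p(h_\Theta(L/k))=\sum_Ym_Y\,v_p\big|H^2(\Gamma(S),\Hom(\widetilde{Y},\Z_p(m)))\big|.$$
Each of these groups is a finite module over the local ring $\End_G(\widetilde{Y})$, so its order is a power of $p^{f_Y}$.

\emph{Part (ii).} The torsion of $U_L$ is cyclic. So $q(\tor\,U_L)^{\pm1}$ and the orders of the groups $H^1(H,\tor\,U_L)$ are bounded in terms of $G$ and $\phi$. By Proposition \ref{index} and \eqref{nu}, the difference between $v_p(h_\Theta(L/k))$ and $\nu(U_L/\tor\,U_L)$ is therefore bounded. The latter lies in $[c^-(V_L),c^+(V_L)]$.

\emph{Part (iii).} Condition \eqref{H} is preserved by extensions of degree $p$. For $0\leq l<s$, let $N_l$ be any $\Lambda$-lattice spanning $(\oo\otimes V_L)^{p^l}$. Applying Theorem \ref{lattice} $s$ times, and then Proposition \ref{index} and \eqref{nu}, we obtain
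$$v_p(h_\Theta(L/k))+\sum_{l<s}\nu(N_l)\in\mathcal{V}_s.$$
Given $\varepsilon>0$, choose $n$ and lattices $N^+$, $N^-$ spanning $V_L^n$ with $|\nu(N^\pm)/n-c^\pm|<\varepsilon/2$. Let each $N_l$ be a direct sum of copies of $\oo\otimes N^+$, copies of $\oo\otimes N^-$, and a projective lattice whose rank is bounded independently of $s$. There are $p^s/((p-1)n)+O(s)$ copies in total, and each contributes $(p-1)\nu(N^\pm)$. Exchanging the copies one at a time, we get elements of $\mathcal{V}_s$ which run from $p^s\nu(N^-)/n+O(s)$ to $p^s\nu(N^+)/n+O(s)$ in steps of a size $\Delta$ independent of $s$. Together with (ii), this proves the convergence.

If $k$ has a complex place, then $V_L$ contains $\Q_p[G]$. We may then assume that the projective part of $N_{s-1}$ has a summand $\Lambda^\rho$, with $\rho$ so large that Lemma \ref{small} applies to all $t\in d\Z$ with $|t|\leq\Delta$. The values found above are multiples of $d$. Replacing $\Lambda^\rho$ by the lattices of Lemma \ref{small} fills in all the multiples of $d$ between them.

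\emph{Part (i).} Embed $G$ in a symmetric group. By Hilbert's irreducibility theorem, that group is the Galois group of an extension $L_0/\Q$ linearly disjoint from $\Q(\mu_{4p})$. Put $L=L_0(\sqrt{-1})$ and $k=L_0^G(\sqrt{-1})$. Then $L/k$ is a $G$-extension satisfying \eqref{H}, and $k$ is totally imaginary. If $d=0$ there is nothing more to prove. If $d\neq0$, Lemma \ref{small} gives $c^-<0<c^+$. By (iii), every multiple of $d$ then lies in $\mathcal{V}_s$ for large $s$.
\end{proof}

\rmk Let $G$ be dihedral of order $2p$, let $\Theta=\{1\}-2C_2-C_p+2G$, and let $F=L^{C_p}$. In the notation of \cite{Ca} we have $h_\Theta=p^{-\alpha_m}u_m$, where $\alpha_m=\rk H_F-\rk H_k$ and $u_m$ is the higher unit index. The sign module occurs in $\Theta$ with multiplicity $-1$, so $d=1$. The non-projective indecomposable $\Z_p[G]$-lattices are the trivial lattice, the sign lattice, and two lattices of rank $p-1$. Their regulator constants are $p^{-1}$, $p$, $p$ and $p^{-1}$ (see \cite{Ba}). Suppose that a lattice spanning $V_L^n$ has $x$ trivial summands and $y$ sign summands. Then it has $x+y$ summands of rank $p-1$, and as their types vary, $\nu$ takes all integer values from $-y$ to $x$. Hence $c^-=-\alpha_m$ and $c^+=\rk H_k$. So, if $\rk H_F>0$, the values of $v_p(u_m)/\rk H_{Fk'}$ in the towers of Theorem \ref{range}(iii) fill out exactly the interval $[0,1]$ in the limit.

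\end{document}
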